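\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\gaussdist}{\mathcal{N}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Asymptotics of Ridge Regression from One Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Richards, Mourtada and Rosasco on the limiting test error of ridge regression under a general source condition, for Gaussian covariates whose dimension is proportional to the sample size.
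One integration by parts gives an exact identity for the expected resolvent.
Differentiating this identity at finite sample size gives a second one, which involves the bias and the variance themselves.
The Poincar\'e inequality then leaves two scalar equations, one increasing and one linear.
The proof uses no leave-one-out expansion and no complex analysis, and it assumes no result of random matrix theory, not even the Mar\v{c}enko--Pastur theorem.
It applies to every bounded source function.
It also shows that the original statement needs a condition when the source function is discontinuous at an atom of the limiting spectrum, and it gives the correct risk when that condition fails.
\end{abstract}

\section{Introduction}

Ridge regression is a standard test case for prediction with many parameters, because its test error can be computed exactly when the dimension and the sample size grow in proportion.
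Dobriban and Wager \cite{dw} did this for a general covariance and an isotropic random parameter.
Richards, Mourtada and Rosasco \cite{rmr} extended the computation to a parameter whose size varies across the eigenspaces of the covariance according to a \emph{source function}.
Their formula explains, for instance, how interpolating noisy data can do better than any positive ridge penalty.

The formula is much simpler than its proofs.
The bias contains the population covariance between two resolvents of the sample covariance, and these matrices do not commute.
The usual route has two stages.
One first approximates a single resolvent by a deterministic matrix, which is a substantial theorem in itself.
One then passes to two resolvents, either by a further leave-one-out expansion or by using complex analysis to differentiate the approximation.

In this work we differentiate first and approximate afterwards.
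For Gaussian covariates the expected resolvent satisfies an exact identity, and an exact identity can be differentiated with no error term to control.
If the penalty is perturbed in the direction of the population covariance, the derivative of the resolvent gives the bias, and the derivative of the one random scalar in the identity is the variance.
The two identities therefore form a closed system for the risk.
Our contributions are the following.

\begin{itemize}[leftmargin=*]
\item \textbf{A short and self-contained proof.}
We prove the almost sure limit of \cite[Theorem 1]{rmr} from two textbook facts about Gaussian vectors, integration by parts and the Poincar\'e inequality, each used once.
The fixed point equation of the companion transform is derived along the way. (Theorem \ref{thm:main})
\item \textbf{Arbitrary bounded source functions.}
We obtain an asymptotic equivalent of the risk with no regularity assumption on the source function.
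It shows exactly when the limit stated in \cite{rmr} is valid, and that it can fail for a discontinuity at an atom of the limiting spectrum. (Theorem \ref{thm:main} and Section \ref{sec:atoms})
\end{itemize}

Earlier proofs are discussed in Section \ref{sec:related}.
The setting and the theorem are in Section \ref{sec:setting}, discontinuous source functions are illustrated in Section \ref{sec:model}, and Section \ref{sec:conclusion} concludes.
Appendices \ref{app:main} and \ref{app:lemma} contain the complete proof.

\subsection{Related Literature}
\label{sec:related}

We concentrate on how the risk formula has been proved, and on the origin of the ideas used here.

\paragraph{Risk of Ridge Regression.}
The proof in \cite{rmr} takes its one-resolvent limits from Ledoit and P\'ech\'e \cite{lp} and a further trace limit from \cite{dw}.
It then treats the bias by a Sherman--Morrison expansion with four error terms, concentration of quadratic forms, and the theorems of Morera and Vitali.
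Wu and Xu \cite{wx} obtained a closely related formula independently.
Hastie, Montanari, Rosset and Tibshirani \cite{hmrt} write the bias as a derivative with respect to a perturbation of the penalty, and apply the anisotropic local law of Knowles and Yin \cite{ky}.
We borrow this perturbation from them.
The shortest derivations we know, such as \cite[Lemma S.6.10]{pkwr}, use the calculus of deterministic equivalents \cite{ds}, which takes the theorem of Rubio and Mestre \cite{rm} as its input.
Bach \cite{bach} derives the formula from equivalents for traces with two resolvents, which are proved separately.
Another route \cite{loureiro} goes through Gordon's min-max comparison theorem and the analysis of a saddle point problem.

\paragraph{Gaussian Calculus for Random Matrices.}
Our first identity is an instance of the Stein--Haff identity for Wishart matrices \cite{haff,stein}.
Combining integration by parts with the Poincar\'e inequality is a method of Pastur \cite{pastur}, developed in the book \cite{ps}.
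In regression, Bellec \cite{bellec} uses integration by parts in the design to estimate the test error.
The closest work in technique is that of Hachem, Khorunzhiy, Loubaton, Najim and Pastur \cite{hklnp} on complex Gaussian channel matrices, which also evaluates traces with two resolvents.
Their argument goes through a pair of coupled fixed point equations, a comparison theorem for approximate solutions, separate estimates for two resolvents, and a lower bound on a denominator of the form $1-t^2\gamma\tilde\gamma$.

We claim no novelty for these tools.
Our contribution is an arrangement in which those steps disappear.
The two-resolvent identity is the derivative of the one-resolvent identity, and both scalar equations have slope at least $\lambda$, the ridge penalty, so their stability is immediate.

\paragraph{Recent Work.}
Stark and D\"ornemann \cite{sd} prove quantitative equivalents for one and two resolvents under moment assumptions, by averaging leave-one-out quadratic forms.
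They also give a counterexample to an averaging lemma in \cite{rm}, and reprove the result of \cite{rm} for sample covariance matrices.
They describe concurrent work of Louart, who differentiates resolvents and their equivalents along an additive perturbation.
These results, like several of those above, cover non-Gaussian covariates.
Our proof does not: it uses the Gaussian assumption of \cite{rmr} in an essential way.

\section{Ridge Regression with General Source Condition}
\label{sec:setting}

We recall the model of \cite{rmr} in Section \ref{sec:problem} and the limiting quantities in Section \ref{sec:rmt}.
The theorem follows in Section \ref{sec:theorem}.

\subsection{Problem Setting}
\label{sec:problem}

\paragraph{Linear Regression.}
The pairs $(x_i,\eps_i)_{1\le i\le n}$ are independent and identically distributed, with
\[
  y_i=\langle\beta^\star,x_i\rangle+\sigma\eps_i,\qquad
  x_i\sim\gaussdist(0,\Sigma),\qquad
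  \E[\eps_i\mid x_i]=0,\qquad \E[\eps_i^2\mid x_i]=1 .
\]
Let $X\in\R^{n\times d}$ have rows $x_i^\top$, and let $Y$ and $\eps$ collect the responses and the noise.
For a fixed $\lambda>0$, the ridge estimator is
\[
  \wh\beta_\lambda=\frac1n\,GX^\top Y,\qquad\text{where}\qquad
  S=\frac{X^\top X}{n},\qquad G=(S+\lambda I)^{-1}.
\]
The test error of $\beta\in\R^d$ is $R(\beta)=\|\Sigma^{1/2}(\beta-\beta^\star)\|_2^2+\sigma^2$.

\paragraph{Source Condition.}
The source function $\Phi$ is a bounded Borel function on an interval $[h_1,h_2]\subset[0,\infty)$.
This interval contains the eigenvalues of $\Sigma$, as it must for $\Phi(\Sigma)$ to be defined.
We do not need the assumption $h_1>0$ of \cite{rmr}.
The parameter is independent of $(X,\eps)$ and, for some $r>0$,
\[
  \E[\beta^\star]=0,\qquad \E[\beta^\star(\beta^\star)^\top]=\frac{r^2}{d}\,\Phi(\Sigma).
\]
We write $\E_{\eps,\beta^\star}$ for the expectation conditional on $X$.

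\subsection{Random Matrix Theory}
\label{sec:rmt}

\paragraph{High-Dimensional Asymptotics.}
We let $n\to\infty$ with $d=d_n$ and $d/n\to\gamma\in(0,\infty)$.
The empirical distribution $H_d$ of the eigenvalues of $\Sigma$ converges weakly to a probability measure $H$.
The covariances are deterministic; random covariances for which this convergence holds almost surely are covered by conditioning on them.
Nothing is assumed about the joint law of the samples for different $n$.

\paragraph{Companion Transform.}
The function
\begin{equation}
\label{eq:F}
  F(s)=\lambda s+\gamma\int\frac{\tau s}{1+\tau s}\,\di H(\tau),\qquad s\ge0,
\end{equation}
vanishes at $0$ and has derivative at least $\lambda$.
Hence the equation $F(v)=1$, known as the Silverstein equation \cite{mp,silverstein}, has a unique solution $v=v(-\lambda)>0$.
We write $v'=v'(-\lambda)=-\partial_\lambda[v(-\lambda)]$, which exists by the implicit function theorem.
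The proof will show that $n^{-1}\trace(XX^\top/n+\lambda I)^{-1}\to v$ almost surely, so $v$ is the companion Stieltjes transform used in \cite{rmr}.
Finally, let
\[
  \Theta^\Phi(-\lambda)=\int\frac{\Phi(\tau)}{\lambda(1+\tau v(-\lambda))}\,\di H(\tau).
\]
In \cite{rmr} the denominator is written as $\tau(1-\gamma(1-\lambda m(-\lambda)))+\lambda$.
This is the same quantity, since the transforms $m$ and $v$ are related by $1-\gamma(1-\lambda m(-\lambda))=\lambda v(-\lambda)$.

\subsection{Main Theorem: Asymptotic Risk for a Bounded Source Function}
\label{sec:theorem}

\begin{theorem}
\label{thm:main}
In the setting of Sections \ref{sec:problem} and \ref{sec:rmt}, the following hold for every $\lambda>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every bounded $\Phi$, almost surely,
\[
  \E_{\eps,\beta^\star}[R(\wh\beta_\lambda)-R(\beta^\star)]
  =\sigma^2\Big(\frac{v'}{v^2}-1\Big)
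  +r^2\,\frac{v'}{v^2}\int\frac{\tau\Phi(\tau)}{(1+\tau v)^2}\,\di H_d(\tau)+o(1).
\]
\item Let $\Phi$ have finitely many points of discontinuity.
If any such point $t$ is an atom of $H$, assume that $H_d(\{t\})\to H(\{t\})$.
Then, almost surely, $\E_{\eps,\beta^\star}[R(\wh\beta_\lambda)-R(\beta^\star)]\to R_{\mathrm{Asym}}(\lambda)$, where
\[
  R_{\mathrm{Asym}}(\lambda)
  =\underbrace{\sigma^2\Big(\frac{v'(-\lambda)}{v(-\lambda)^2}-1\Big)}_{\text{Variance}}
  +\underbrace{r^2\,\frac{\Theta^\Phi(-\lambda)+\lambda\frac{\partial\Theta^\Phi(-\lambda)}{\partial\lambda}}{v(-\lambda)^2}}_{\text{Bias}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the original statement]
\label{rem:original}
Part (ii) is \cite[Theorem 1]{rmr}, which is stated there without the condition on atoms.
Without that condition the statement is false (Section \ref{sec:atoms}).
Part (i) needs no such condition, and shows that the risk tends to $R_{\mathrm{Asym}}(\lambda)$ if and only if its integral against $H_d$ tends to the same integral against $H$; see \eqref{eq:theta} below.
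Theorem \ref{thm:main} therefore contains every instance in which the original statement is true.
\end{remark}

The proof follows two scalars: the fraction $a$ of residual degrees of freedom, and the variance term $b$.
With $Q=G\Sigma G$, the matrix that determines the bias, the two identities read
\[
  \E[(\lambda I+a\Sigma)\,G]=I+O(1/n),\qquad
  \E[(\lambda I+a\Sigma)\,Q]=\E[(1+b)\,\Sigma G]+O(1/n),
\]
with explicit remainders.
Since $a$ and $b$ concentrate, these identities can be solved for $\E G$ and $\E Q$, and taking traces determines $a$ and $b$.
The errors are controlled in operator norm, so the same computation covers a deterministic parameter, a case treated in \cite{hmrt}.

\begin{corollary}
\label{cor:fixed}
If instead $\beta^\star$ is deterministic, with $\|\beta^\star\|_2$ bounded in $n$, then
\[
  \E_{X,\eps}[R(\wh\beta_\lambda)-R(\beta^\star)]
  =\sigma^2\Big(\frac{v'}{v^2}-1\Big)
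  +\frac{v'}{v^2}\,(\beta^\star)^\top\Sigma(I+v\Sigma)^{-2}\beta^\star+o(1).
\]
\end{corollary}

\section{Discontinuous Source Functions}
\label{sec:model}

We check the condition on atoms in the main example of \cite{rmr}, and then show that it cannot be dropped.

\subsection{Strong and Weak Features Model}

Here $\Sigma$ has two fixed eigenvalues $\rho_1>\rho_2$, whose multiplicities divided by $d$ tend to $\psi_1$ and $\psi_2$, and $\Phi=\phi_1\mathbf{1}_{\{\rho_1\}}+\phi_2\mathbf{1}_{\{\rho_2\}}$.
The discontinuities of $\Phi$ lie at the atoms of $H$, but $H_d(\{\rho_i\})\to\psi_i=H(\{\rho_i\})$.
Theorem \ref{thm:main} therefore applies, and gives the expression studied in \cite[Section 3]{rmr}:
\[
  R_{\mathrm{Asym}}(\lambda)=\frac{v'}{v^2}\Big(\sigma^2+r^2\sum_{i=1}^2\frac{\phi_i\psi_i\rho_i}{(1+\rho_iv)^2}\Big)-\sigma^2 .
\]

\subsection{The condition on atoms cannot be dropped}
\label{sec:atoms}

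For $d\ge2$ take $\Sigma=(1-1/d)I$, with $[h_1,h_2]=[1/2,1]$ and $\Phi=\mathbf{1}_{[1/2,1)}$.
Then $H=\delta_1$, the distribution functions of $H_d$ converge to that of $H$ at every point, and $\Phi$ has one discontinuity.
As $\Phi(1)=0$, we have $\Theta^\Phi\equiv0$, and the bias term of $R_{\mathrm{Asym}}(\lambda)$ vanishes.
However, $\Phi(\Sigma)=I$ for every $d$.
By Theorem \ref{thm:main}(i) the true bias tends to $r^2v'/(v^2(1+v)^2)$, which is positive by \eqref{eq:v} below.

\section{Conclusion}
\label{sec:conclusion}

For Gaussian covariates, the limiting risk of ridge regression follows from one exact identity, its derivative, and a variance bound.
The source function enters only through a trace against $G\Sigma G$, so its regularity matters only when $H_d$ is replaced by $H$.
As in \cite[Theorem 1]{rmr}, the penalty $\lambda>0$ is fixed.
The constants in our proof grow as $\lambda\to0$, and a penalty that vanishes with $n$ would need further estimates.

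\newpage
\appendix

\section{Proofs for Ridge Regression}
\label{app:main}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.
For matrices, $O(\cdot)$ and $o(\cdot)$ refer to the operator norm.
Implied constants are deterministic and do not depend on $n$.

\subsection{Preliminaries}

We use two facts about Gaussian vectors.
\begin{itemize}[leftmargin=*]
\item \emph{Integration by parts} \cite{stein}.
If $x\sim\gaussdist(0,\Sigma)$, and $f:\R^d\to\R^d$ is $C^1$ with $f$ and its Jacobian $J$ of polynomial growth, then $\E[xf(x)^\top]=\Sigma\,\E[J(x)^\top]$.
\item \emph{Poincar\'e inequality} \cite[Theorem 3.20]{blm}.
If $Z$ has independent standard Gaussian entries, and $f$ is real-valued, $C^1$ and $L$-Lipschitz for $\|\cdot\|_F$, then $\Var f(Z)\le L^2$.
\end{itemize}
Dividing the equation $F(v)=1$ by $v$, and differentiating it in $\lambda$, give respectively
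\begin{equation}
\label{eq:v}
  \frac1v=\lambda+\gamma\int\frac{\tau}{1+\tau v}\,\di H(\tau),\qquad
  \frac{v}{v'}=\lambda+\gamma\int\frac{\tau}{(1+\tau v)^2}\,\di H(\tau).
\end{equation}
Differentiating $\lambda\Theta^\Phi(-\lambda)$ under the integral sign gives
\begin{equation}
\label{eq:theta}
  \Theta^\Phi(-\lambda)+\lambda\frac{\partial\Theta^\Phi(-\lambda)}{\partial\lambda}
  =v'\int\frac{\tau\Phi(\tau)}{(1+\tau v)^2}\,\di H(\tau).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Q=G\Sigma G$ and
\[
  a=1-\frac1n\trace(SG),\qquad b=\frac1n\trace(SQ),\qquad c=\frac{\lambda^2}{d}\trace(\Phi(\Sigma)Q).
\]
Since $\wh\beta_\lambda-\beta^\star=-\lambda G\beta^\star+\sigma GX^\top\eps/n$, we have
\begin{equation}
\label{eq:risk}
  \E_{\eps,\beta^\star}[R(\wh\beta_\lambda)-R(\beta^\star)]=\sigma^2b+r^2c .
\end{equation}
Since $SG=I-\lambda G$, we also have
\begin{equation}
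\label{eq:ab}
  a=1-\frac1n\trace(I-\lambda G),\qquad b=\frac1n\trace(\Sigma G-\lambda Q).
\end{equation}
In particular $G$, $Q$, $SG$ and $b$ are all $O(1)$.
The matrices $XX^\top$ and $X^\top X$ have the same nonzero eigenvalues, so $a/\lambda=n^{-1}\trace(XX^\top/n+\lambda I)^{-1}>0$.
The following lemma is proved in Appendix \ref{app:lemma}.

\begin{lemma}
\label{lem:key}
The variances of $a$, $b$ and $c$ are $O(n^{-2})$, and
\begin{align}
  \E[(\lambda I+a\Sigma)\,G]&=I+\frac1n\,\Sigma\,\E[GSG], \label{eq:one}\\
  \E[(\lambda I+a\Sigma)\,Q]&=\E[(1+b)\,\Sigma G]+\frac1n\,\Sigma\,\E[QSG+GSQ]. \label{eq:two}
\end{align}
\end{lemma}

The variances are summable in $n$, so $a-\E a$, $b-\E b$ and $c-\E c$ tend to $0$ almost surely.
It remains to compute the means.

The last terms of \eqref{eq:one} and \eqref{eq:two} are $O(1/n)$.
Replacing $a$ and $b$ by their means in these identities also costs $O(1/n)$, because $\E|a-\E a|$ and $\E|b-\E b|$ are $O(1/n)$ and the matrices they multiply are bounded.
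Put $u=\E a/\lambda>0$ and $D=(I+u\Sigma)^{-1}$, so that $\|D\|\le1$.
Multiplying both identities on the left by $D$ gives
\begin{equation}
\label{eq:GQ}
  \lambda\,\E G=D+O(1/n),\qquad \lambda^2\,\E Q=(1+\E b)\,\Sigma D^2+O(1/n).
\end{equation}
Taking expectations in \eqref{eq:ab} and substituting \eqref{eq:GQ}, we obtain two scalar equations:
\begin{align}
  \lambda u+\frac1n\trace(I-D)&=1+O(1/n), \label{eq:u}\\
  (1+\E b)\Big(\lambda+\frac1n\trace(\Sigma D^2)\Big)&=\lambda+\frac1n\trace(\Sigma D)+O(1/n). \label{eq:b}
\end{align}

The left side of \eqref{eq:u} is $F_n(u)$, where $F_n$ is the function \eqref{eq:F} with $(d/n,H_d)$ in place of $(\gamma,H)$.
We have $F_n'\ge\lambda$, and $F_n(v)\to F(v)=1$ by weak convergence.
Hence
\[
  \lambda|u-v|\le|F_n(u)-F_n(v)|\longrightarrow0 .
\]
This proves that $a/\lambda\to v$ almost surely, as announced in Section \ref{sec:rmt}, and that $D=(I+v\Sigma)^{-1}+o(1)$.
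By \eqref{eq:v}, the second factor on the left of \eqref{eq:b} then tends to $v/v'\ge\lambda$, and the right side tends to $1/v$.
With \eqref{eq:GQ}, this gives
\begin{equation}
\label{eq:limit}
  1+\E b\longrightarrow\frac{v'}{v^2},\qquad
  \lambda^2\,\E Q=\frac{v'}{v^2}\,\Sigma(I+v\Sigma)^{-2}+o(1).
\end{equation}
Taking the trace of the second relation against $\Phi(\Sigma)/d$ gives $\E c$, and part (i) follows from \eqref{eq:risk}.

For part (ii), by \eqref{eq:theta} it suffices to show that $\int f\,\di H_d\to\int f\,\di H$ for $f(\tau)=\tau\Phi(\tau)/(1+\tau v)^2$.
Let $T$ be the finite set of discontinuities of $\Phi$.
For each $t\in T$ we have $H_d(\{t\})\to H(\{t\})$, by assumption if $t$ is an atom of $H$, and by the portmanteau theorem otherwise.
So the contributions of $T$ to the integrals converge, and the restrictions of $H_d$ to $T^c$ converge weakly to the restriction of $H$.
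The bounded function $f$ is continuous almost everywhere for this last measure, so the remaining contributions converge too, by the mapping theorem \cite[Section 2]{billingsley}. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

For a deterministic parameter, the computation leading to \eqref{eq:risk} gives the expected excess risk $\sigma^2\,\E b+\lambda^2(\beta^\star)^\top(\E Q)\beta^\star$.
Now apply \eqref{eq:limit}. \qed

\section{Proof of Lemma \ref{lem:key}}
\label{app:lemma}

\paragraph{The Identities.}
For $t\in[0,1]$, let $G_t=(S+\lambda I+t\Sigma)^{-1}$ and $a_t=1-n^{-1}\trace(SG_t)$.
Fix all samples except $x_i$.
The derivative of $x_i\mapsto G_tx_i$ in a direction $w$ is $G_tw-n^{-1}G_t(wx_i^\top+x_iw^\top)G_tx_i$.
The Jacobian of this map is therefore the symmetric matrix
\[
  \Big(1-\frac1n\,x_i^\top G_tx_i\Big)G_t-\frac1n\,G_tx_ix_i^\top G_t .
\]
The map and its Jacobian have polynomial growth, since $\|G_t\|\le1/\lambda$.
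Integrating by parts in $x_i$ and averaging over $i$ gives $\E[SG_t]=\Sigma\,\E[a_tG_t-n^{-1}G_tSG_t]$.
As $SG_t=I-(\lambda I+t\Sigma)G_t$, this can be written as
\[
  \E\big[(\lambda I+(t+a_t)\Sigma)\,G_t\big]=I+\frac1n\,\Sigma\,\E[G_tSG_t].
\]
At $t=0$ this is \eqref{eq:one}.
Its derivative at $t=0$ is \eqref{eq:two}, because there $\partial_tG_t=-Q$ and $\partial_ta_t=b$.
Differentiation under the expectation is allowed, since $G_t$, $SG_t$ and their derivatives $-G_t\Sigma G_t$ and $-SG_t\Sigma G_t$ are bounded uniformly in $X$ and $t$.

\paragraph{The Variances.}
Write $X=Z\Sigma^{1/2}$ in distribution, where $Z$ has independent standard Gaussian entries.
We have
\[
  \di G=-\frac1n\,G\,(X^\top\di X+\di X^\top X)\,G,\qquad
  \|XG\|^2=n\|GSG\|\le\frac n\lambda ,
\]
so $\|\di G\|_F\le2\sqrt{h_2/(n\lambda^3)}\,\|\di Z\|_F$.
Thus $G$, and hence also $Q=G\Sigma G$, is an $O(n^{-1/2})$-Lipschitz function of $Z$ for the Frobenius norm.
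By \eqref{eq:ab} and the definition of $c$, each of $a$, $b$ and $c$ is a constant plus $\trace(AG+BQ)$, with deterministic matrices satisfying $\|A\|_F+\|B\|_F=O(n^{-1/2})$.
By the Cauchy--Schwarz inequality each is $O(1/n)$-Lipschitz in $Z$, and the Poincar\'e inequality bounds its variance by $O(n^{-2})$. \qed

\end{document}
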